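\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\bm p}
\newcommand{\e}{\bm e}

\title{Global superconvergence of the standard adaptive mixed and conforming finite element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that nodal averaging superconverges on the meshes produced by the usual adaptive loop with the residual estimator, D\"orfler marking and newest vertex bisection. The analysis covers the lowest order Raviart--Thomas and Lagrange elements for Poisson's equation on polygons, and it makes no assumption on the adaptive meshes. Let the loop start from a uniformly refined mesh with $N_0$ triangles and reach $N\ge N_0^6$ triangles. For a small bulk parameter, the averaged flux has error $O(N_0^{-\rho}N^{-1/2})$ for some $\rho>0$, while the computed flux has error comparable to $N^{-1/2}$. Outside a fixed set of area $O(N_0^{-\rho})$, the meshes are locally periodic and have the optimal density, and the Zienkiewicz--Zhu estimator is asymptotically exact on each element as $N\to\infty$. The solution has to satisfy a nondegeneracy condition, which holds for every polynomial load that causes a corner singularity.
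\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Omega\subset\mathbb R^2$ be a simply connected polygon with Lipschitz boundary, and let $f\in C^\infty(\overline\Omega)$. We write $\|\cdot\|_\omega$ and $\|\cdot\|_{\infty,\omega}$ for the norms of $L^2(\omega)$ and $L^\infty(\omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. The model problem is
\begin{equation}\label{pde}
-\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Put $\p=\nabla u$ and $H(x)=\nabla^2u(x)$. On a conforming triangulation $\T$ we treat two approximations $\p_\T$ of $\p$ at the same time.
\begin{itemize}
\item[(RT)] $\p_\T$ belongs to the lowest order Raviart--Thomas space, $u_\T$ is piecewise constant, and
\[
(\p_\T,\bm q)+(\divg\bm q,u_\T)=0,\qquad-(\divg\p_\T,v)=(f,v)
\]
for all $\bm q$ and $v$ in these two spaces.
\item[(P1)] $\p_\T=\nabla u_\T$, where $u_\T$ is the continuous piecewise linear Galerkin solution.
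\end{itemize}
The residual indicators are
\begin{equation}\label{indicator}
\eta_T^2=\zeta_T^2+|T|^{1/2}\sum_{E\subset\partial T}\|J_E\|_E^2,\qquad\eta^2=\sum_{T\in\T}\eta_T^2 .
\end{equation}
On an interior edge, $J_E$ is the jump of $\p_\T$. On a boundary edge, it is the tangential component of $\p_\T$ for (RT) and zero for (P1). The data term is $\zeta_T=|T|^{1/2}\|f-f_T\|_T$ for (RT), where $f_T$ is the mean of $f$ on $T$, and $\zeta_T=|T|^{1/2}\|f\|_T$ for (P1). For a symmetric matrix $H$, we let $\hat H$ be its trace-free part for (RT), and $\hat H=H$ for (P1).

Fix a coarse triangulation $\K$ whose refinement edges are matched as in \cite{BDD}. We study the following standard algorithm \cite{Dorfler,CKNS,Axioms}.

\begin{algorithm}\label{alg}
Choose $\theta\in(0,1]$. Let $\T_0$ be obtained from $\K$ by $n_0$ rounds of uniform newest vertex bisection. For $\ell=0,1,\dots$:
\begin{enumerate}
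\item Compute $\p_\ell=\p_{\T_\ell}$, the indicators $\eta_T$, and the estimator $\eta_\ell$.
\item Sort the triangles by decreasing indicator, with ties in any order. Let $\M_\ell$ be the shortest initial segment with $\sum_{T\in\M_\ell}\eta_T^2\ge\theta\eta_\ell^2$.
\item Let $\T_{\ell+1}$ be the coarsest conforming refinement of $\T_\ell$ by newest vertex bisection in which the triangles of $\M_\ell$ are bisected.
\end{enumerate}
\end{algorithm}

Put $N_\ell=\#\T_\ell$. The postprocessor is the averaging of Zienkiewicz and Zhu \cite{ZZ}: $G\p_\T$ is continuous and piecewise linear, and its value at a vertex $z$ is the arithmetic mean of $\p_\T|_T(z)$ over the triangles $T\ni z$.

Section~\ref{sec:preli} attaches to each $K\in\K$ a set $\mathcal F_K$ of at most 16 nonnegative quadratic forms on symmetric matrices. They give the indicators of a quadratic solution on certain periodic meshes. We assume that there are $C>0$ and $\beta\in(0,1]$ with
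\begin{equation}\label{N}
\big|\{x\in K:\ |F(H(x))-s|\le\delta\}\big|\le C\delta^\beta\quad\text{for all }K\in\K,\ F\in\mathcal F_K,\ s\ge0,\ \delta>0.\tag{N}
\end{equation}
This condition concerns only $u$ and $\K$. It prevents the indicators from being tied on a large region. By Proposition~\ref{prop:N}, it holds whenever $f$ is a polynomial and $u\notin H^2(\Omega)$, for example for $f=1$ on any nonconvex polygon.

The constants in $\lesssim$ and $\simeq$ may depend on $\K$, $f$, $\theta$ and the constants in \eqref{N}. They never depend on $n_0$, on $\ell$, or on the point $x$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{N}. There is $\theta_*>0$, depending only on $\K$, such that for each $\theta\in(0,\theta_*)$ there are $\rho>0$ and $N_*$ with the following property. If $N_0\ge N_*$, then for every $\ell$ with $N_\ell\ge N_0^6$,
\begin{equation}\label{global}
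\|\p-\p_\ell\|\simeq N_\ell^{-1/2},\qquad\|\p-G\p_\ell\|\lesssim N_0^{-\rho}N_\ell^{-1/2}.
\end{equation}
Moreover, there is a set $\G\subset\Omega$, independent of $\ell$, with $|\Omega\setminus\G|\lesssim N_0^{-\rho}$, such that for these $\ell$, every $x\in\G$ and every $T\in\T_\ell$ containing $x$,
\begin{subequations}\label{local}
\begin{align}
&|T|\simeq\big(N_\ell\,|\hat H(x)|\big)^{-1},\label{density}\\
&\|\p-G\p_\ell\|_{\infty,T}\lesssim N_\ell^{-1/2-\rho},\label{pointwise}\\
&\left|\frac{\|G\p_\ell-\p_\ell\|_T}{\|\p-\p_\ell\|_T}-1\right|\lesssim N_\ell^{-\rho}.\label{exact}
\end{align}
\end{subequations}
\end{theorem}

Given a large target size $N$, take the largest $n_0$ with $N_0^6\le N$ and stop at the first $\ell$ with $N_\ell\ge N$. Then \eqref{global} gives global superconvergence and asymptotic exactness:
\begin{equation}\label{target}
\|\p-G\p_\ell\|\lesssim N^{-\frac12-\frac\rho6},\qquad
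\left|\frac{\|G\p_\ell-\p_\ell\|}{\|\p-\p_\ell\|}-1\right|\lesssim N^{-\frac\rho6}.
\end{equation}
If $\T_0$ is kept fixed instead, then \eqref{pointwise} and \eqref{exact} give superconvergence and exactness on $\G$ as $\ell\to\infty$, and the global effectivity index stays within $O(N_0^{-\rho})$ of one. We do not prove that the global index tends to one for a fixed $\T_0$; see Section~\ref{sec:conclusion}.

Superconvergence of cheap local averages is known under conditions on the mesh. For linear elements we refer to Bank and Xu \cite{BankXu1}, Xu and Zhang \cite{XuZhang}, and the survey \cite{GuoZhang}. For Raviart--Thomas elements, Brandts \cite{Brandts} treated uniform meshes and Li \cite{Li2018} treated mildly structured ones; see also \cite{BankLi,HuMaMa}. For corner singularities, Chen and Li \cite{ChenLi} used graded meshes designed in advance. The closest work is that of Wu and Zhang \cite{WuZhang}. They proved superconvergence of polynomial preserving recovery under a mesh density condition and a parallelogram condition, and observed numerically that adaptive meshes satisfy both. The concluding section of \cite{Li2018} singles out the verification of such conditions for adaptive meshes as the obstacle. Mesh structure can be dispensed with if the patches or the number of smoothing steps are allowed to grow \cite{HSWW,BankXu2,LSZ}, but that does not explain the behavior of the fixed average $G$.

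The theory of adaptive methods proves linear convergence and optimal rates \cite{BDD,Stevenson,CKNS,CHX,HuangXu,Axioms}; for recent results on averaging estimators and on maximum marking see \cite{Bringmann,Li2026}. It does not describe the local geometry of the meshes, and it relates estimator and error only up to constants. Optimally graded bisection meshes were constructed in \cite{GaspozMorin} from a priori knowledge of the singularity.

As far as we know, Theorem~\ref{main} is the first superconvergence result for the meshes that the standard loop actually generates. It differs from \cite{Li2018,WuZhang} in three respects. First, the mesh properties are proved. Near a corner where $|\hat H|\simeq r^{\lambda-2}$, \eqref{density} is the grading $|T|^{1/2}\simeq N^{-1/2}r^{1-\lambda/2}$ of the type assumed in \cite{WuZhang}. Second, the solution may be singular at every corner. Third, the relevant structure is point symmetry about the vertices. The meshes below are not mildly structured in the sense of \cite{BankXu1,Li2018}, since many pairs of adjacent triangles do not form parallelograms.

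The difficulty is that the indicators depend on the whole mesh, so irregularities created at one step affect the marking at all later steps. The proof has three ingredients. The first is a family of periodic point symmetric meshes that is closed under symmetric marking. The second is an interior estimate showing that the marking is symmetric near $x$ unless an indicator at $x$ is very close to the threshold. The areas of these exceptional sets are summable over all steps. The third is a weighted contraction argument showing that the exceptional region, where we know nothing about the mesh, carries only a small part of the error. We borrow periodic cell problems from \cite{BSUG}, the use of point symmetry from \cite{SSW}, difference quotients from \cite{NitscheSchatz}, and the contraction of error plus estimator from \cite{CKNS}. Cutoff functions were used in the analysis of adaptive methods in \cite{Demlow}.

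Section~\ref{sec:preli} collects standard estimates and introduces the periodic meshes. Section~\ref{sec:expansion} contains the local error expansions, and Section~\ref{sec:structure} describes the adaptive meshes. Section~\ref{sec:weighted} gives the weighted estimates. Theorem~\ref{main} is proved in Section~\ref{sec:super}, and \eqref{N} is verified in Section~\ref{sec:N}.

\section{Preliminaries}\label{sec:preli}
All meshes are conforming bisection refinements of $\K$, so they are uniformly shape regular. Let $h$ be the largest diameter in $\T$, let $h_T=|T|^{1/2}$, and let $\omega_T$ be the union of the triangles meeting $T$. Let $I$ denote nodal interpolation and put $\e=\p-\p_\T$. The two methods are handled with the following notation.
\begin{center}
\begin{tabular}{c|cccc}
 & $D$ & $X$ & $\Pi$ & $\osc^2$\\\hline
(RT) & $\curl=(\partial_2,-\partial_1)$ & $H^1(\Omega)$ & canonical interpolation & $\sum_T\zeta_T^2$\\
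(P1) & $\nabla$ & $H_0^1(\Omega)$ & $\Pi\nabla v=\nabla Iv$ & $0$
\end{tabular}
\end{center}
Let $S(\T)$ be the space of continuous piecewise linear functions in $X$.

\subsection{Standard estimates}
On a Lipschitz polygon, the Dirichlet and Neumann problems with data in $L^{4/3}$ have solutions in $W^{2,4/3}(\Omega)$ \cite[Chapter 4]{Grisvard}. Since $u$ is bounded, interior regularity gives
\begin{equation}\label{interior}
|\nabla^ku(x)|\le C_k\dist(x,\partial\Omega)^{-k},\qquad k\ge0 .
\end{equation}

\begin{lemma}\label{basic}
The following hold. The constants in \textup{(b)}, \textup{(d)} and \textup{(e)} depend only on $\K$.
\begin{itemize}
\item[\rm(a)] $(\e,Dv)=0$ for $v\in S(\T)$, and $\p_\T-\Pi\p\in DS(\T)$.
\item[\rm(b)] $\|\e\|\lesssim\eta$, $\ \eta_T^2\lesssim\|\e\|_{\omega_T}^2+\sum_{T'\subset\omega_T}\zeta_{T'}^2$, and for $v\in X$,
\[
|(\e,Dv)|\lesssim\sum_T\eta_T\|v\|_{*,T},\qquad\|v\|_{*,T}:=h_T^{-1}\|v\|_T+\|\nabla v\|_T .
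\]
\item[\rm(c)] $\eta\lesssim h^{1/2}$. There is $C_u$ such that for every union $U$ of triangles,
\[
\sum_{T\subset U}\big(\|\p-\Pi\p\|_T+\zeta_T\big)\le C_u|U|^{1/4}.
\]
\item[\rm(d)] $\e=Dw+\bm\sigma$ with $w\in X$, $\|\bm\sigma\|\lesssim\osc$, $\|\nabla w\|\le\|\e\|$ and $\|w\|\lesssim h^{1/2}\|\e\|$.
\item[\rm(e)] Let $\T'$ refine $\T$, and mark its quantities by a prime. Then $\eta'\lesssim\eta$, and $\p_{\T'}-\p_\T=Dv+\bm\tau$ with $v\in S(\T')$ and
\[
\|\bm\tau\|\lesssim\osc,\qquad\|\nabla v\|\lesssim\eta,\qquad\|v\|\lesssim h^{1/2}\eta+\osc .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) are classical \cite{Carstensen,Verfurth}. For (RT), $\p_\T-\Pi\p$ is divergence free and hence a discrete curl.

Scaling gives $\|\p-\Pi\p\|_T\lesssim|T|^{1/4}\|\nabla\p\|_{L^{4/3}(T)}$, and $\zeta_T\lesssim|T|$. H\"older's inequality gives the second part of (c). The first follows from (b) and $\|\e\|\le\|\p-\Pi\p\|\lesssim h^{1/2}$.

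For (d), take $\bm\sigma=0$ for (P1). For (RT), let $\bm\sigma$ be the projection of $\e$ onto $\nabla H_0^1(\Omega)$ and let $w$ have mean zero. Since $\divg\e=f_T-f$ on $T$, we have $\|\bm\sigma\|\lesssim\osc$. In both cases $\nabla w\perp\nabla S(\T)$, and duality with $W^{2,4/3}$ regularity gives the bound for $\|w\|$.

For (e), take $\bm\tau=0$ for (P1). For (RT), solve $\Delta\psi=\divg(\p_{\T'}-\p_\T)$ on each $T\in\T$ with zero Neumann data, and put $\bm\tau=\Pi'\nabla\psi$. By $H^2$ regularity on triangles, $\|\bm\tau\|_T\lesssim\zeta_T$. The remainder is divergence free, so it equals $Dv$, and we take $v$ with mean zero. By (a), $\|\e'\|^2=(\e',\e-\bm\tau)$, so $\|\e'\|\lesssim\eta$. This gives $\|\nabla v\|\lesssim\eta$, and $\eta'\lesssim\eta$ by (b). Finally $D(v-w+w')=\bm\sigma-\bm\sigma'-\bm\tau$, and the Poincar\'e inequality bounds $\|v\|$.
\end{proof}

Let $\omega$ be a triangle of $\T$, or a disk contained in one, with diameter $r$, and let $y\in\omega$. The distance in $L^2(\omega)$ from a linear field with symmetric gradient $H$ to the local flux space is comparable to $r^2|\hat H|$. Taylor's formula therefore gives
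\begin{equation}\label{lower}
\|\e\|_\omega\ge cr^2|\hat H(y)|-Cr^3\|\nabla^3u\|_{\infty,\omega}.
\end{equation}

We use two published results on Algorithm~\ref{alg}. For every $\theta\in(0,1]$ there are $C_{\rm lin}$ and $q\in(0,1)$, depending only on $\K$ and $\theta$, such that
\begin{equation}\label{linear}
\eta_{\ell+k}\le C_{\rm lin}\,q^k\eta_\ell,\qquad\ell,k\ge0;
\end{equation}
see \cite{CKNS,HuangXu} and \cite[Theorem 4.1 and Section 5]{Axioms}. The closure estimate of \cite{BDD}, applied to the whole refinement history starting from $\K$, gives $C_{\rm cl}=C_{\rm cl}(\K)$ with
\begin{equation}\label{closure}
N_\ell\le C_{\rm cl}\Big(N_0+\sum_{j<\ell}\#\M_j\Big).
\end{equation}
Also $N_\ell+\#\M_\ell\le N_{\ell+1}\le4N_\ell$. The \emph{threshold} of step $\ell$ is
\[
t_\ell=\min_{T\in\M_\ell}\eta_T^2 .
\]
A triangle is marked if $\eta_T^2>t_\ell$ and is not marked if $\eta_T^2<t_\ell$.

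\subsection{Periodic meshes}
Let $\Theta_0^0$ be the tiling of the plane obtained by cutting each unit square with vertices in $\mathbb Z^2$ along both diagonals. Let $\Theta_0^1$ and $\Theta_0^2$ be obtained from it by bisecting all triangles with horizontal and with vertical hypotenuse, respectively. Identify $\mathbb R^2$ with $\mathbb C$ and put
\[
\Theta_n^k=\Big(\frac{1+i}2\Big)^n\Theta_0^k,\qquad\Lambda_n=\Big(\frac{1+i}2\Big)^n\mathbb Z^2 .
\]
The refinement edge of each triangle is its hypotenuse. Bisecting all triangles of $\Theta_n^0$ gives $\Theta_{n+1}^0$.

The tiling $\Theta_n^k$ is invariant under the group of maps $y\mapsto\pm y+a$, $a\in\Lambda_n$. Its vertices lie in $\frac12\Lambda_n$, so this group contains the point reflection about every vertex. The triangles of $\Theta_n^0$ form two orbits, distinguished by the direction of the hypotenuse. Those of $\Theta_n^1$ and $\Theta_n^2$ form one orbit of large triangles and two orbits of small ones, again distinguished by that direction. The three tilings of level $n+2$ are those of level $n$ scaled by $\frac12$.

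\begin{definition}
For $K\in\K$, fix an affine map from the triangle $(0,0)$, $(1,0)$, $(\frac12,\frac12)$ onto $K$ that takes the hypotenuse to the refinement edge. A \emph{pattern} $\Theta$ of $K$ is the image of some $\Theta_n^k$. It inherits a lattice of periods and a partition into orbits. Its size is $|\Theta|=2^{-n}|K|$ if $k=0$ and $|\Theta|=2^{-n-1/2}|K|$ otherwise, and $h_\Theta=|\Theta|^{1/2}$. A mesh $\T$ \emph{agrees} with $\Theta$ in a disk $B\subset K$ if every triangle of $\Theta$ meeting $B$ belongs to $\T$.
\end{definition}

Bisection commutes with affine maps. Hence the descendants of $K$ of generation $n$ are the triangles of the image of $\Theta_n^0$ that lie in $K$. In particular, $\T_0$ agrees with a pattern in every disk contained in $K$.

\begin{lemma}\label{closed}
Let $\T$ agree with $\Theta$ in $B(x,r)$. Suppose that a triangle meeting this disk is marked if and only if it belongs to a given union $\mathcal O$ of orbits. Then the refined mesh agrees in $B(x,r-Ch_\Theta)$ with a pattern $\Theta'$ that depends only on $\Theta$ and $\mathcal O$. If $\mathcal O$ is empty, then $\Theta'=\Theta$. Otherwise
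\[
2^{-3/2}|\Theta|\le|\Theta'|\le2^{-1/2}|\Theta| .
\]
\end{lemma}
\begin{proof}
The bisected edges form the smallest set that contains the refinement edges of the marked triangles, and that contains the refinement edge of every triangle having an edge in the set.

First mark $\mathcal O$ in the whole plane. In $\Theta_n^0$, one orbit gives $\Theta_n^1$ or $\Theta_n^2$, and both orbits give $\Theta_{n+1}^0$. In $\Theta_n^1$ or $\Theta_n^2$, the large orbit alone gives $\Theta_{n+1}^0$. The hypotenuses of one small orbit are all the hypotenuses of $\Theta_{n+1}^0$ in one direction, and each large triangle has one of them as a leg. So marking one small orbit forces the bisection of every large triangle and gives $\Theta_{n+1}^1$ or $\Theta_{n+1}^2$, whether or not the large orbit is marked. Marking both small orbits gives $\Theta_{n+2}^0$.

Inside a pattern, the closure rule passes from a leg to a hypotenuse, and the legs of the smallest triangles are not refinement edges. Thus the bisection of an edge is decided by the marks within distance $Ch_\Theta$.
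\end{proof}

Next we solve the discrete problem on a pattern for a quadratic solution. For a symmetric matrix $H$, let $\p_H(y)=Hy$. The field $\p_H-\Pi\p_H$ is periodic, because $\Pi$ reproduces constants and commutes with translations by periods. Solving a problem on the torus, we find a periodic continuous piecewise linear function $z_H$, unique up to a constant, such that
\begin{equation}\label{cell}
\bm\Psi:=\p_H-\Pi\p_H-Dz_H\quad\text{satisfies}\quad\int_{\mathbb R^2}\bm\Psi\cdot D\varphi=0
\end{equation}
for all compactly supported continuous piecewise linear $\varphi$. For $T\in\Theta$, define $F_T(H)$ by requiring that $|T|^2F_T(H)$ be the squared indicator \eqref{indicator} of the discrete flux $\p_H-\bm\Psi$ with the constant load $-\tr H$.

The function $F_T$ is a nonnegative quadratic form. It is unchanged when the pattern is scaled by $\frac12$, and by the next lemma it depends only on the orbit of $T$. We let $\mathcal F_K$ be the set of these forms. It has at most $2(2+3+3)=16$ elements.

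\begin{lemma}\label{celllemma}
\begin{itemize}
\item[\rm(a)] $|\bm\Psi|\lesssim h_\Theta|H|$, and $\bm\Psi(2z-y)=-\bm\Psi(y)$ for every vertex $z$. In particular, $\bm\Psi$ has mean zero over a period cell and $G\bm\Psi=0$.
\item[\rm(b)] $\max_{T\in\Theta}F_T(H)\simeq|\hat H|^2$.
\item[\rm(c)] No $F_T$ vanishes on all trace-free matrices.
\end{itemize}
\end{lemma}
\begin{proof}
The bound in (a) follows by scaling. The map $\bm q\mapsto-\bm q(2z-\cdot)$ commutes with $\Pi$, preserves the fields $D\varphi$ as a class, and changes $\p_H$ by a constant. By uniqueness it fixes $\bm\Psi$.

For (RT), $\Pi$ reproduces the field $y$, so $\bm\Psi$ depends only on $\hat H$. This gives the upper bound in (b), which is clear for (P1). If all $F_T(H)$ vanish, then $\p_H-\bm\Psi$ has no jumps and is a single polynomial of the local flux space. Then $\bm\Psi$ is affine and periodic, hence constant, and $\hat H=0$. There are finitely many patterns up to scaling, so (b) follows.

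For trace-free $H$ we have $\p_H=DQ$, where $Q$ runs through the harmonic quadratic forms, and $\p_H-\bm\Psi=D(IQ+z_H)$. If $F_T(H)=0$, then $IQ+z_H$ is affine on the union of $T$ and its three neighbors. We claim that the vertices of these four triangles include points $y$, $y+a$, $y+b$, $y+a+b$, where $a\ne0$ is a period and $b\ne0$. By symmetry it suffices to check three cases in reference coordinates, all with $y=(0,0)$ and $a=(0,1)$:
\begin{center}
\begin{tabular}{c|c|c}
tiling & vertices of $T$ & $b$\\\hline
$\Theta_0^0$ & $(0,0),(1,0),(\frac12,\frac12)$ & $(1,0)$\\
$\Theta_0^1$ & $(0,0),(0,1),(\frac12,\frac12)$ & $(\frac12,0)$\\
$\Theta_0^1$ & $(0,0),(\frac12,0),(\frac12,\frac12)$ & $(\frac12,-\frac12)$
\end{tabular}
\end{center}
The mixed second difference of $IQ+z_H$ at the four points equals $a\cdot(\nabla^2Q)b$, since $z_H$ has period $a$. This is nonzero for some harmonic $Q$.
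\end{proof}

\subsection{Consequences of nondegeneracy}
From now on \eqref{N} is assumed, except in Section~\ref{sec:N}. Let $\delta\le1$. Where $\dist(x,\partial\Omega)\ge\delta^{1/4}$, \eqref{interior} shows that $|F(H)^{1/2}-s|\le\delta$ implies $|F(H)-s^2|\lesssim\delta^{1/2}$. Also $F(H)\lesssim|\hat H|^2$. After decreasing $\beta$, we therefore have
\begin{equation}\label{N2}
\big|\{x\in K:|F(H(x))^{1/2}-s|\le\delta\}\big|\lesssim\delta^\beta,\qquad\big|\{x\in\Omega:|\hat H(x)|\le\delta\}\big|\lesssim\delta^\beta .
\end{equation}

\begin{lemma}\label{hmax}
Let $\alpha=\beta/(6\beta+6)$. Every mesh satisfies $h\lesssim\eta^\alpha$. If $h$ is small enough, then $\|\e\|\gtrsim(\#\T)^{-1/2}$.
\end{lemma}
\begin{proof}
Take a triangle of diameter $h$ and its inscribed disk. By \eqref{N2}, the concentric disk of half the radius contains a point $y$ with $|\hat H(y)|\gtrsim h^{2/\beta}$. Within distance $ch$ of $y$ we have $|\nabla^3u|\lesssim h^{-3}$. Applying \eqref{lower} on a disk about $y$ of diameter $c'h^{3+2/\beta}$, with $c'$ small, gives $\eta\gtrsim\|\e\|\gtrsim h^{6+6/\beta}$.

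For the second claim, fix a closed disk in $\Omega$ on which $\hat H\ne0$. For small $h$, the triangles contained in it cover half of its area and satisfy $\|\e\|_T\gtrsim|T|$. The Cauchy--Schwarz inequality gives $\sum|T|^2\gtrsim(\#\T)^{-1}$ for these triangles.
\end{proof}

\section{Local error expansions}\label{sec:expansion}
Let $\Theta$ be a pattern, and let $a_1,a_2$ be the images of the standard basis of its lattice, so that $|a_i|\simeq h_\Theta$. In this section $\delta_iv=v(\cdot+a_i)-v$ and $\delta^\nu=\delta_1^{\nu_1}\delta_2^{\nu_2}$.

\begin{lemma}\label{regularity}
Let $B=B(x,d)$ with $h_\Theta/d$ sufficiently small. Let $z$ be continuous and piecewise linear on $\Theta$, and suppose that
\[
\int_BDz\cdot D\varphi=\int_B\bm g\cdot D\varphi
\]
for all continuous piecewise linear $\varphi$ supported in $B$. Assume that $|\delta^\nu\bm g|\le M(h_\Theta/d)^{|\nu|}$ on $B$ for $|\nu|\le3$. Then, for $y,y'\in B(x,d/4)$,
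\[
|Dz(y)-Dz(y')|\lesssim\frac{|y-y'|+h_\Theta}{d}\,d^{-1}\|Dz\|_B+M .
\]
\end{lemma}
\begin{proof}
Put $Y=d^{-1}\|Dz\|_B+M$. The function $\delta^\nu z$ solves the same equation, with $\delta^\nu\bm g$ in place of $\bm g$, on a slightly smaller disk. The discrete Caccioppoli inequality \cite{NitscheSchatz} gives
\[
\|D\delta^\nu z\|_{B'}\lesssim d^{-1}\|\delta^\nu z\|_{B''}+\|\delta^\nu\bm g\|_{B''}
\]
for concentric disks $B'\subset B''$ whose radii differ by a fixed fraction of $d$. Also $\|\delta_iv\|_{B''}\lesssim h_\Theta\|\nabla v\|_{B'''}$, where $B'''$ is larger by $Ch_\Theta$. Induction on $|\nu|$ yields
\[
\|\delta^\nu Dz\|_{B(x,d/2)}\lesssim(h_\Theta/d)^{|\nu|}\,d\,Y,\qquad|\nu|\le3 .
\]
The field $Dz$ is constant on each triangle. Apply the discrete form of the embedding $H^2\subset L^\infty$, scaled to diameter $d$, to the values of $\delta_iDz$ on the lattice translates of each triangle. This gives
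\begin{equation}\label{latticediff}
\|\delta_iDz\|_{\infty,B(x,d/3)}\lesssim(h_\Theta/d)\,Y .
\end{equation}

Next consider a period cell $P$ and the block of $3\times3$ cells around it. We claim that the oscillation of $Dz$ on $P$ is bounded by a constant times
\begin{equation}\label{seminorm}
\max_i\|\delta_iDz\|_\infty+h_\Theta^{-1}\max_\varphi\Big|\int Dz\cdot D\varphi\Big| .
\end{equation}
Here the differences are taken within the block, and $\varphi$ runs through the hat functions of the vertices of $P$. Both quantities are seminorms on a finite dimensional space, and they scale alike. If \eqref{seminorm} vanishes, then $z$ is an affine function plus a periodic one on the block. The periodic part is discrete harmonic on the torus, so it is constant and the oscillation vanishes. This proves the claim.

The second term of \eqref{seminorm} is $\lesssim M$. To finish, move $y'$ into the cell of $y$ by $O(1+|y-y'|/h_\Theta)$ lattice steps and use \eqref{latticediff}.
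\end{proof}

The next lemma is the main local tool. It assumes nothing about the mesh outside a small disk.

\begin{lemma}\label{expansion}
Let $\T$ agree with a pattern $\Theta$ of $K$ in $B=B(x,d)$, where $B(x,2d)\subset K$, $d$ is sufficiently small, and $h_\Theta\le d^4$. Let $A$ bound the derivatives of $u$ of orders $2$ to $5$ on $B(x,2d)$. Then every triangle $T\ni x$ satisfies
\begin{subequations}
\begin{align}
\big|\,\eta_T/|T|-F_T(H(x))^{1/2}\big|&\lesssim Ad+d^{-2}\|\e\|,\label{expa}\\
\|\p-G\p_\T\|_{\infty,T}&\lesssim Ah_\Theta d+d\|\e\|+d^{-6}\big(\|w\|+\|\bm\sigma\|\big),\label{expb}
\end{align}
\end{subequations}
with $w$ and $\bm\sigma$ from Lemma~\ref{basic}\textup{(d)}.
\end{lemma}
\begin{proof}
Take $H=H(x)$ in \eqref{cell} and put $\bm g=(\p-\p_H)-\Pi(\p-\p_H)$. Since $|\nabla(\p-\p_H)|\lesssim Ad$, we have $|\bm g|\lesssim Ah_\Theta d$. For $1\le|\nu|\le3$ we have $\delta^\nu\bm g=\delta^\nu\p-\Pi\delta^\nu\p$, so $|\delta^\nu\bm g|\lesssim Ah_\Theta^{1+|\nu|}$.

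By Lemma~\ref{basic}(a), there is a continuous piecewise linear $z$ with $Dz=\p_\T-\Pi\p-Dz_H$ on $B$. Then
\begin{equation}\label{split}
\e=\bm\Psi+\bm g-Dz\qquad\text{on }B .
\end{equation}
Both $\e$ and $\bm\Psi$ are orthogonal to $D\varphi$ for discrete $\varphi$ supported in $B$. So Lemma~\ref{regularity} applies with $M\simeq Ah_\Theta d$. By \eqref{split}, $\|Dz\|_B\lesssim\|\e\|+Ah_\Theta d$. Hence
\begin{equation}\label{oscz}
|Dz(y)-Dz(y')|\lesssim(|y-y'|+h_\Theta)\,d^{-2}\|\e\|+Ah_\Theta d\qquad\text{for }y,y'\in B(x,d^3).
\end{equation}

By \eqref{split} and \eqref{oscz}, the jumps of $\p_\T$ on $\partial T$ differ from those of $\p_H-\bm\Psi$ by $O(h_\Theta(Ad+d^{-2}\|\e\|))$. The data terms of the two indicators differ by $O(Ah_\Theta|T|)$. The triangle inequality gives \eqref{expa}.

For \eqref{expb}, let $\psi\ge0$ be a smooth bump with integral one, supported in $B(x,d^3)$. Since $\bm\Psi$ has mean zero on each cell,
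\[
\Big|\int\psi\bm\Psi\Big|\lesssim Ah_\Theta^2d^{-3}\le Ah_\Theta d .
\]
Integration by parts gives $|\int\psi\e|\lesssim d^{-6}(\|w\|+\|\bm\sigma\|)$. So \eqref{split} bounds $\int\psi Dz$ by the right side of \eqref{expb}. By \eqref{oscz}, the same bound holds for $\|Dz\|_{\infty,\omega_T}$. Since $G\bm\Psi=0$, at the vertices of $T$ we have
\[
\p-G\p_\T=G\bm g-G(Dz).
\]
Finally $\|\p-I\p\|_{\infty,T}\lesssim Ah_\Theta^2$, which proves \eqref{expb}.
\end{proof}

\section{Structure of the adaptive meshes}\label{sec:structure}
By Lemma~\ref{basic}(c) and \eqref{linear}, there is $C_1$, independent of $n_0$, such that
\[
\eta_\ell\le\varepsilon_\ell:=C_1N_0^{-1/4}q^\ell .
\]
We fix $\gamma=\alpha/500$ and put $d_\ell=\varepsilon_\ell^{10\gamma}$. In the rest of the paper $N_0$ is assumed to be sufficiently large. Let $\Sigma$ be the union of the edges of $\K$.

\begin{theorem}\label{structure}
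Let $\theta\in(0,1]$. There is a set $\G$ with $|\Omega\setminus\G|\lesssim\varepsilon_0^{\gamma\beta}$ such that every $x\in\G$ has the following properties.
\begin{itemize}
\item[\rm(a)] $\dist(x,\Sigma)\ge\varepsilon_0^\gamma$ and $|\hat H(x)|\ge\varepsilon_0^\gamma$.
\item[\rm(b)] For every $\ell$, the mesh $\T_\ell$ agrees with a pattern $\Theta_\ell(x)$ in $B(x,d_\ell)$.
\item[\rm(c)] $\Theta_{\ell+1}(x)$ is obtained from $\Theta_\ell(x)$, as in Lemma~\ref{closed}, by marking exactly the orbits with $|T|^2F_T(H(x))>t_\ell$.
\end{itemize}
\end{theorem}
\begin{proof}
The points violating (a) have area $\lesssim\varepsilon_0^{\gamma\beta}$ by \eqref{N2}. Call a point $x\in K$ satisfying (a) \emph{critical at step} $\ell$ if
\begin{equation}\label{critical}
\big|F(H(x))^{1/2}-2^n|K|^{-1}t_\ell^{1/2}\big|\le\varepsilon_\ell^{4\gamma}\quad\text{for some }F\in\mathcal F_K,\ n\ge0 .
\end{equation}
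At such points $F(H(x))^{1/2}\lesssim\varepsilon_\ell^{-2\gamma}$ by \eqref{interior}. The indices $n$ with $2^n|K|^{-1}t_\ell^{1/2}\le\varepsilon_\ell^{4\gamma}$ only produce points with $F(H(x))^{1/2}\le2\varepsilon_\ell^{4\gamma}$. Among the other indices, at most $O(|\log\varepsilon_\ell|)$ produce any points. By \eqref{N2}, the critical points of step $\ell$ have area
\[
\lesssim\varepsilon_\ell^{4\gamma\beta}|\log\varepsilon_\ell|\lesssim\varepsilon_\ell^{\gamma\beta},
\]
whatever the value of $t_\ell$. Let $\G$ consist of the points that satisfy (a) and are never critical. Summing a geometric series gives the bound for $|\Omega\setminus\G|$.

Fix $x\in\G$. Property (b) holds for $\ell=0$ because $d_0<\varepsilon_0^\gamma$. Assume that it holds for $\ell$. Put $\kappa=(1-q^{10\gamma})/3$, so that $d_{\ell+1}=(1-3\kappa)d_\ell$. We apply Lemma~\ref{expansion} with radius $d=\kappa d_\ell$ at each point of $B(x,(1-\kappa)d_\ell)$. By (a) and \eqref{interior}, we may take
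\[
A\lesssim\varepsilon_0^{-5\gamma}\le\varepsilon_\ell^{-5\gamma}.
\]
By Lemma~\ref{hmax}, the size of the pattern satisfies $h_\Theta\lesssim\varepsilon_\ell^{500\gamma}$, so $h_\Theta\le d^4$. Moving the base point in \eqref{expa} back to $x$ costs $O(Ad_\ell)$, since $F_T^{1/2}$ is a seminorm. Thus every triangle $T$ meeting $B(x,(1-\kappa)d_\ell)$ satisfies
\[
\big|\,\eta_T/|T|-F_T(H(x))^{1/2}\big|\le C\big(\varepsilon_\ell^{5\gamma}+\varepsilon_\ell^{1-20\gamma}\big)<\varepsilon_\ell^{4\gamma}.
\]

We have $|T|=2^{-n}|K|$ for some $n$, and \eqref{critical} fails at $x$. Hence $\eta_T^2-t_\ell$ is nonzero and has the sign of $|T|^2F_T(H(x))-t_\ell$. So the marked triangles meeting this disk are exactly those of the orbits named in (c). Since $Ch_\Theta\le\kappa d_\ell$, Lemma~\ref{closed} gives (b) for $\ell+1$, together with (c).
\end{proof}

We record a first bound for the mesh size on $\G$. Let $x\in\G$. On $B(x,d_0)$ the Hessian varies by $O(\varepsilon_0^{5\gamma})$, which is much smaller than $|\hat H(x)|$. Hence \eqref{lower} gives
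\begin{equation}\label{lowerG}
\|\e_\ell\|_T\gtrsim|T|\,|\hat H(x)|\ge|T|\,\eta_\ell^\gamma\qquad\text{for }T\in\T_\ell,\ T\subset B(x,d_\ell).
\end{equation}
The disk $B(x,\eta_\ell^{10\gamma})\subset B(x,d_\ell)$ contains $\gtrsim\eta_\ell^{20\gamma}/|\Theta_\ell(x)|$ triangles, because the mesh size is $\lesssim\eta_\ell^{500\gamma}$. Summing the squares of \eqref{lowerG} over them gives
\begin{equation}\label{rough}
|\Theta_\ell(x)|\lesssim\eta_\ell^{2-22\gamma}.
\end{equation}

\section{Weighted error estimates}\label{sec:weighted}
Theorem~\ref{structure} says nothing about $\Omega\setminus\G$. This set has small area, but it contains the corners and could carry most of the error. The estimates of this section exclude that.

Let $\chi\in C^2(\overline\Omega)$ satisfy $0\le\chi\le1$, $|\nabla\chi|\le L$, $|\nabla^2\chi|\le L^2$ and $Lh\le1$. Let $\chi_T$ be its value at the barycenter of $T$, and let $U$ be the union of the patches $\omega_T$ with $\chi_T>0$. Let $\M\subset\T$ and $t>0$ satisfy $\eta_T^2\le t$ for all $T\notin\M$. Put
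\begin{gather*}
a=\|\chi\e\|^2,\qquad b=\sum_{T\in\T}\chi_T^2\eta_T^2,\qquad m=\sum_{T\in\M}\chi_T^2\eta_T^2,\\
R=C_u|U|^{1/4}t^{1/2}+\big(Lh^{1/2}\eta+(1+L)\osc\big)\eta .
\end{gather*}

\begin{lemma}\label{weighted}
There are $C_0\ge1$, $C$, $\mu\in(0,1]$ and $q_0\in[2^{-1/2},1)$, depending only on $\K$, such that
\begin{equation}\label{wa}
a+b\le C_0m+CR .
\end{equation}
If $\T'$ is any refinement of $\T$ in which the triangles of $\M$ are bisected, then
\begin{equation}\label{wb}
a'+\mu b'\le q_0(a+\mu b)+CR .
\end{equation}
\end{lemma}
\begin{proof}
All constants in this proof depend only on $\K$. On $\omega_T$ we have $|\chi^2-\chi_T^2|\lesssim Lh$. So exchanging $\chi$ and $\chi_T$ in the sums below costs $O(Lh\eta^2)=O(R)$.

For $v\in S(\T)$, interpolation on each triangle gives
\[
\|\nabla(\chi^2v-I(\chi^2v))\|\lesssim Lh\|\nabla v\|+L\|v\| .
\]
Since $\chi^2Dv=D(\chi^2v)-vD\chi^2$, Lemma~\ref{basic}(a) yields
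\begin{equation}\label{superapprox}
|(\chi^2\e,Dv)|\lesssim L\|\e\|\big(h\|\nabla v\|+\|v\|\big),\qquad v\in S(\T).
\end{equation}

Let $J:X\to S(\T)$ be the Scott--Zhang projection \cite{ScottZhang}, and put $\varphi=w-Jw$. Then $\|\nabla Jw\|\lesssim\eta$ and $\|Jw\|\lesssim h^{1/2}\eta$. Write $\e=DJw+D\varphi+\bm\sigma$. By \eqref{superapprox} and Lemma~\ref{basic}(b),(d),
\begin{equation}\label{wstep}
a=(\e,D(\chi^2\varphi))+O(R)\lesssim\sum_T\chi_T^2\eta_T\|\varphi\|_{*,T}+R .
\end{equation}
Since $J$ is a local projection, $\|\varphi\|_{*,T}\lesssim\|D(w+v)\|_{\omega_T}$ for every $v\in S(\T)$. Taking $v=0$ and $Dv=\p_\T-\Pi\p$ gives
\[
\|\varphi\|_{*,T}\lesssim\min\big(\|\e\|_{\omega_T},\ \|\p-\Pi\p\|_{\omega_T}\big)+\|\bm\sigma\|_{\omega_T}.
\]
The terms with $\bm\sigma$ contribute $O(\eta\osc)$ to \eqref{wstep}. For $T\in\M$ we use the first entry of the minimum and the Cauchy--Schwarz inequality. For $T\notin\M$ we use the second entry, the bound $\eta_T\le t^{1/2}$, and Lemma~\ref{basic}(c). This gives
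\[
a\lesssim m^{1/2}(a+R)^{1/2}+R,
\]
and hence $a\lesssim m+R$. In the same way,
\begin{equation}\label{wdata}
\sum_T\chi_T^2\zeta_T^2\le m+t^{1/2}\sum_{\chi_T>0}\zeta_T\le m+C_u|U|^{1/4}t^{1/2}.
\end{equation}
The local efficiency in Lemma~\ref{basic}(b) now proves \eqref{wa}.

Let $\bm d=\p_{\T'}-\p_\T$. By Lemma~\ref{basic}(e) and \eqref{superapprox} on $\T'$, we have $(\chi^2\e',\bm d)=O(R)$. Hence
\begin{equation}\label{worth}
a'+\|\chi\bm d\|^2\le a+CR .
\end{equation}
Now evaluate the indicators of $\T'$ with the old flux $\p_\T$. It has no jumps inside the old triangles. So the squared indicators of the descendants of $T$ add up to at most $\eta_T^2$, and to at most $2^{-1/2}\eta_T^2\le\frac34\eta_T^2$ if $T$ is bisected. Replacing $\p_\T$ by $\p_{\T'}$ changes the indicator of $T'$ by $O(\|\bm d\|_{\omega_{T'}})$. For $0<\delta\le1$, Young's inequality gives
\begin{equation}\label{wred}
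b'\le(1+\delta)\big(b-\tfrac14m\big)+C_\delta\big(\|\chi\bm d\|^2+R\big).
\end{equation}
Take $\delta=1/(8C_0)$ and $\mu=\min(1,1/C_\delta)$. Adding \eqref{worth} and $\mu$ times \eqref{wred}, and then using \eqref{wa}, we obtain
\[
a'+\mu b'\le a+\mu b+\mu\delta b-\frac\mu4m+CR\le a+\mu b-\frac{\mu}{8C_0}(a+b)+CR .
\]
This is \eqref{wb} with $q_0=\max(2^{-1/2},1-\mu/(8C_0))$.
\end{proof}

The rate in the next lemma is known \cite{Stevenson,CKNS,HuangXu}. We give the short proof because we also need the bound for the threshold.

\begin{lemma}\label{rate}
If $\theta$ is below a constant depending only on $\K$, then $t_\ell\gtrsim\eta_\ell^4$ for all $\ell$. Moreover, there is $C_2$ such that
\begin{equation}\label{optimal}
\|\e_\ell\|\simeq\eta_\ell\simeq N_\ell^{-1/2}\qquad\text{whenever }N_\ell\ge C_2N_0 .
\end{equation}
\end{lemma}
\begin{proof}
Take $\chi=1$, $L=0$ and $t=t_\ell$, and let $\M$ be $\M_\ell$ without its last triangle. Then $m<\theta\eta_\ell^2$. By \eqref{wa} and \eqref{wdata},
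\[
\eta_\ell^2\le C_0\theta\eta_\ell^2+C\eta_\ell\osc_\ell+C't_\ell^{1/2},\qquad\osc_\ell^2\le\theta\eta_\ell^2+C't_\ell^{1/2},
\]
where only $C'$ depends on $u$. For small $\theta$ this gives $\eta_\ell^2\lesssim t_\ell^{1/2}$. Therefore $\#\M_\ell\le\eta_\ell^2/t_\ell\lesssim\eta_\ell^{-2}$. By \eqref{linear} and \eqref{closure}, $N_\ell\lesssim N_0+\eta_\ell^{-2}$. Lemma~\ref{hmax} supplies the lower bound.
\end{proof}

Put $\Lambda=1+8C_{\rm cl}\theta$. We choose $\theta_*$ so that Lemma~\ref{rate} applies and $q_0\Lambda^2\le1$ for $\theta<\theta_*$. From now on $\theta<\theta_*$.

The factor $q_0$ does not depend on $\theta$, while the mesh grows slowly when $\theta$ is small. The next lemma exploits this difference. Some care is needed because we have no upper bound for $t_j$ at an individual step.

\begin{lemma}\label{iteration}
Let $N_\ell\ge N_0^3$, and let $i$ be the first index with $N_i\ge N_\ell^{1/2}$. Let $\xi\ge0$, and suppose that $Z_i,\dots,Z_\ell\ge0$ satisfy $Z_j\lesssim N_\ell^{1/4}/N_j$ and
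\[
Z_k\le q_0Z_j+\xi\,\big(t_j^{1/2}+\eta_j^2\big)\qquad\text{for }i\le j<k\le\ell .
\]
Then $Z_\ell\lesssim(\xi+N_\ell^{-1/4})/N_\ell$.
\end{lemma}
\begin{proof}
We have $N_0^{3/2}\le N_i\le4N_\ell^{1/2}$. So \eqref{optimal} holds from step $i$ on, and $N_i\ge4C_{\rm cl}N_0$.

Call step $j$ \emph{regular} if $t_j\le C_3\eta_j^4$, where $C_3$ is chosen below. Otherwise $\#\M_j\le\eta_j^2/t_j\le C_3^{-1}\eta_j^{-2}$. By \eqref{linear} and Lemma~\ref{hmax},
\[
\sum_{j<k,\ j\text{ not regular}}\#\M_j\lesssim C_3^{-1}\eta_k^{-2}\lesssim C_3^{-1}N_k .
\]
Fix $C_3$ so large that this sum is at most $N_k/(2C_{\rm cl})$ for all $k$. Let $Y_k$ be the sum of $\#\M_j$ over the regular steps $j<k$. By \eqref{closure},
\[
Y_k\le N_k\le4C_{\rm cl}Y_k\qquad\text{for }k\ge i .
\]
The $\lceil\theta N_k\rceil$ largest indicators satisfy the marking criterion, so $\#\M_k\le2\theta N_k$. For $k\ge i$ it follows that $Y_{k+1}\le\Lambda Y_k$ if step $k$ is regular, and $Y_{k+1}=Y_k$ otherwise.

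Let $j_1>j_2>\dots>j_s$ be the regular steps in $[i,\ell)$. We have shown that
\[
N_\ell\lesssim\Lambda^nN_{j_n}\quad(1\le n\le s),\qquad N_\ell\lesssim\Lambda^sN_i .
\]
The second bound gives $\Lambda^s\gtrsim N_\ell^{1/2}$, and in particular $s\ge1$. At a regular step, $t_j^{1/2}+\eta_j^2\lesssim1/N_j$. Applying the hypothesis along $j_s<\dots<j_1<\ell$, we get
\[
Z_\ell\lesssim q_0^s\frac{N_\ell^{1/4}}{N_{j_s}}+\xi\sum_{n=1}^s\frac{q_0^{n-1}}{N_{j_n}}
\lesssim\frac1{N_\ell}\Big(N_\ell^{1/4}(q_0\Lambda)^s+\xi\sum_{n\ge1}(q_0\Lambda)^n\Big).
\]
Since $q_0\Lambda\le\Lambda^{-1}$, the lemma follows.
\end{proof}

\begin{lemma}\label{negative}
If $N_\ell\ge N_0^3$, then $\osc_\ell+\|w_\ell\|+\|\bm\sigma_\ell\|\lesssim\eta_\ell^{1+125\gamma}$.
\end{lemma}
\begin{proof}
Recall that $\alpha=500\gamma$. By Lemmas~\ref{basic}(d) and~\ref{hmax}, it suffices to bound $\osc_\ell$ for (RT). Let $h_j$ be the largest diameter in $\T_j$, and put $Z_j=\osc_j^2$. Bisecting a triangle at least halves its contribution to $Z_j$, and $\zeta_T\lesssim|T|^{3/2}$. Hence, for $k>j$,
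\[
Z_k\le\frac12Z_j+\frac12\sum_{T\in\T_j\setminus\M_j}\zeta_T^2\le\frac12Z_j+t_j^{1/2}\sum_{T\in\T_j}\zeta_T\le\frac12Z_j+Ch_jt_j^{1/2}.
\]
With $i$ as in Lemma~\ref{iteration}, we have $h_j\lesssim\eta_j^\alpha\lesssim N_\ell^{-\alpha/4}$ for $j\ge i$. That lemma gives $\osc_\ell^2\lesssim N_\ell^{-1-\alpha/4}$, which is the claim by \eqref{optimal}.
\end{proof}

\section{Superconvergence results}\label{sec:super}
We first determine the mesh density on $\G$.

\begin{theorem}\label{thm:density}
If $N_\ell\ge N_0^3$ and $x\in\G$, then $|\Theta_\ell(x)|\,|\hat H(x)|\simeq1/N_\ell$.
\end{theorem}
\begin{proof}
The sequence $Z_j=|\Theta_j(x)|\,|\hat H(x)|$ is nonincreasing. If $Z_j>Ct_j^{1/2}$ with $C$ large, then some orbit is marked at step $j$, by Lemma~\ref{celllemma}(b) and Theorem~\ref{structure}(c). In that case $Z_{j+1}\le2^{-1/2}Z_j$ by Lemma~\ref{closed}. So in all cases
\[
Z_k\le2^{-1/2}Z_j+Ct_j^{1/2}\qquad\text{for }k>j .
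\]
By \eqref{interior}, $|\hat H(x)|\lesssim\varepsilon_0^{-2\gamma}\le\eta_\ell^{-2\gamma}$. With \eqref{rough} and \eqref{optimal}, this gives $Z_j\lesssim N_\ell^{12\gamma}/N_j$ for $i\le j\le\ell$. Lemma~\ref{iteration} yields $Z_\ell\lesssim1/N_\ell$.

For the lower bound, suppose first that the pattern at $x$ has changed before step $\ell$, and let $j<\ell$ be the last step at which it did. Some orbit was marked then, so by Lemma~\ref{rate} and \eqref{linear},
\[
Z_\ell\gtrsim Z_j\gtrsim t_j^{1/2}\gtrsim\eta_j^2\gtrsim\eta_\ell^2\simeq1/N_\ell .
\]
If the pattern has never changed, then $Z_\ell=Z_0\gtrsim N_0^{-1}\varepsilon_0^\gamma\gtrsim N_0^{-3}\ge1/N_\ell$.
\end{proof}

\begin{theorem}\label{thm:pointwise}
If $N_\ell\ge N_0^3$, then every $T\in\T_\ell$ with $\dist(T,\G)<\frac12\eta_\ell^{10\gamma}$ satisfies
\[
\|\p-G\p_\ell\|_{\infty,T}\lesssim\eta_\ell^{1+\gamma}.
\]
\end{theorem}
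\begin{proof}
Choose $x\in\G$ and $y\in T$ with $|x-y|<\frac12\eta_\ell^{10\gamma}\le\frac12d_\ell$. Apply \eqref{expb} at $y$ with $d=\eta_\ell^{17\gamma}$ and $\Theta=\Theta_\ell(x)$. Here $A\lesssim\eta_\ell^{-5\gamma}$, and \eqref{rough} gives $h_\Theta\lesssim\eta_\ell^{1-11\gamma}$, so $h_\Theta\le d^4$. By Lemma~\ref{negative}, the three terms in \eqref{expb} are bounded by constants times $\eta_\ell^{1+\gamma}$, $\eta_\ell^{1+17\gamma}$ and $\eta_\ell^{1+23\gamma}$.
\end{proof}

\begin{theorem}\label{thm:global}
If $N_\ell\ge N_0^6$, then
\[
\|\p-G\p_\ell\|^2\lesssim\big(|\Omega\setminus\G|^{1/4}+\eta_\ell^\gamma\big)/N_\ell .
\]
\end{theorem}
\begin{proof}
Let $r=\eta_\ell^{10\gamma}/8$. By mollifying an indicator function, we obtain a weight $\chi$ with $L\simeq1/r$, such that $\chi=0$ where $\dist(\cdot,\G)\le r$ and $\chi=1$ where $\dist(\cdot,\G)\ge3r$. We use this one weight on all the meshes $\T_j$, $i\le j\le\ell$, with $i$ as in Lemma~\ref{iteration}.

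For these $j$ we have $N_j\ge N_0^3$ and $\eta_j\lesssim\eta_\ell^{1/2}$. Hence $h_j\lesssim\eta_j^{500\gamma}\lesssim\eta_\ell^{250\gamma}$, which is much smaller than $r$. It follows that $Lh_j\le1$ and $U\subset\overline\Omega\setminus\G$. Take $\M=\M_j$ and $t=t_j$ in Lemma~\ref{weighted}. By Lemma~\ref{negative}, the remainder satisfies
\[
R\lesssim|\Omega\setminus\G|^{1/4}t_j^{1/2}+\eta_\ell^{-10\gamma}\eta_j^{2+125\gamma}\lesssim|\Omega\setminus\G|^{1/4}t_j^{1/2}+\eta_\ell^\gamma\eta_j^2 .
\]
By \eqref{wb}, the numbers $Z_j=a_j+\mu b_j\lesssim1/N_j$ satisfy the hypotheses of Lemma~\ref{iteration} with $\xi\simeq|\Omega\setminus\G|^{1/4}+\eta_\ell^\gamma$. Therefore
\begin{equation}\label{badpart}
a_\ell+b_\ell\lesssim\big(|\Omega\setminus\G|^{1/4}+\eta_\ell^\gamma\big)/N_\ell .
\end{equation}

If $\dist(T,\G)\ge4r$, then $\chi=1$ on $\omega_T$. The field $\p_\ell-G\p_\ell$ is linear on $T$, and its value at a vertex is a combination, with bounded coefficients, of the jumps of $\p_\ell$ on the interior edges at that vertex. By an inverse estimate,
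\[
\|\p-G\p_\ell\|_T^2\lesssim\|\e_\ell\|_T^2+\sum_{T'\subset\omega_T}\eta_{T'}^2 .
\]
The sum over these triangles is $\lesssim a_\ell+b_\ell$. The other triangles contribute $\lesssim\eta_\ell^{2+2\gamma}$ by Theorem~\ref{thm:pointwise}. Together with \eqref{badpart}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\rho=\gamma\beta/32$. By Theorem~\ref{structure}, $|\Omega\setminus\G|\lesssim N_0^{-8\rho}$. Then \eqref{global} follows from \eqref{optimal}, Theorem~\ref{thm:global} and $\eta_\ell\lesssim N_0^{-3}$. The estimates \eqref{density} and \eqref{pointwise} follow from Theorems~\ref{thm:density} and~\ref{thm:pointwise}.

Finally, let $x\in\G\cap T$. By \eqref{lowerG}, Theorem~\ref{thm:pointwise}, \eqref{density} and $|\hat H(x)|\ge\eta_\ell^\gamma$,
\[
\frac{\|\p-G\p_\ell\|_T}{\|\p-\p_\ell\|_T}\lesssim\frac{\eta_\ell^{1+\gamma}}{|T|^{1/2}|\hat H(x)|}\simeq\frac{\eta_\ell^{\gamma}}{|\hat H(x)|^{1/2}}\le\eta_\ell^{\gamma/2}\lesssim N_\ell^{-\rho}.
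\]
The triangle inequality gives \eqref{exact}.
\end{proof}

\section{The nondegeneracy condition}\label{sec:N}
\begin{proposition}\label{prop:N}
\begin{itemize}
\item[\rm(a)] Suppose that $f$ is a polynomial, or that $u$ is analytic on $\overline\Omega$. Then \eqref{N} holds if and only if none of the finitely many functions $F(H(\cdot))$, $F\in\bigcup_K\mathcal F_K$, is constant.
\item[\rm(b)] If $f$ is a polynomial and $u\notin H^2(\Omega)$, then \eqref{N} holds for every $\K$ and both methods. This is the case if $\Omega$ is not convex and $f\not\equiv0$ is a polynomial that is nonnegative on $\Omega$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $f$ be a polynomial. By reflection, $u$ is analytic on $\overline\Omega$ except at the corners. Near a corner of angle $\omega=\pi/\lambda$, in polar coordinates,
\begin{equation}\label{corner}
u=u_0+\sum_{k\ge1}c_kr^{k\lambda}\sin(k\lambda\phi).
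\end{equation}
Here $u_0$ is a particular solution vanishing on both sides. It is a finite sum of terms $r^n(\psi_n(\phi)+\tilde\psi_n(\phi)\log r)$ with $n\ge2$ and analytic $\psi_n,\tilde\psi_n$ \cite{KMR}. The series represents a harmonic function vanishing on both sides, so for small $r$ it converges together with all its derivatives.

(a) Necessity is clear. Let $\Phi=F(H(\cdot))$ be nonconstant. We first show that there are $k$ and $M$ with
\begin{equation}\label{finitetype}
\sum_{1\le|\nu|\le k}|\partial^\nu\Phi(x)|\gtrsim\dist(x,\partial\Omega)^M\qquad\text{in }\Omega .
\end{equation}
On a compact set where $u$ is analytic, this holds with a positive constant on the right, because $\Phi$ is analytic and nonconstant. It remains to treat the corners when $f$ is a polynomial.

By \eqref{corner}, $\Phi$ is a convergent sum of terms $r^s(\log r)^j\psi(\phi)$, where $j\le2$, the functions $\psi$ are analytic on $[0,\omega]$, and only finitely many exponents $s$ lie below any bound. At least one of $r\partial_r\Phi$ and $\partial_\phi\Phi$ has a nonzero expansion. Let $r^s(\log r)^j\psi(\phi)$, $\psi\not\equiv0$, be its leading term. For some $k$, the sum $\sum_{n<k}|\psi^{(n)}|$ is bounded below on $[0,\omega]$. So the angular derivatives of that function of orders below $k$ have absolute sum $\gtrsim r^s$ for small $r$. This proves \eqref{finitetype}.

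Now let $\Omega_\varrho=\{x\in\Omega:\dist(x,\partial\Omega)>\varrho\}$. By \eqref{finitetype} and \eqref{interior}, $\Omega_\varrho$ can be covered by $O(\varrho^{-M_1})$ disks, on each of which a fixed directional derivative of $\Phi$ of some order $j\in[1,k]$ has modulus $\gtrsim\varrho^M$. If $|g^{(j)}|\ge\kappa$ on an interval, then $|\{|g|\le\delta\}|\le C_j(\delta/\kappa)^{1/j}$ \cite[Section 2]{CCW}. Applying this to $\Phi-s$ on parallel lines in each disk gives, for $\delta\le1$,
\[
|\{x\in\Omega:|\Phi(x)-s|\le\delta\}|\lesssim\varrho+\varrho^{-M_2}\delta^{1/k}
\]
uniformly in $s$. The exponents $M_1,M_2$ depend only on $M$ and $k$. Choosing $\varrho$ as a small power of $\delta$ gives \eqref{N}.

(b) If $u\notin H^2(\Omega)$, then $c_1\ne0$ at some corner with $\lambda<1$. The Hessians of $r^\lambda\sin(\lambda\phi)$ along the unit arc span the trace-free matrices. By Lemma~\ref{celllemma}(c), a given nonnegative form $F$ does not vanish on all of them. So $F(H)$ grows like $r^{2\lambda-4}$ along some ray and is not constant. Now (a) applies.

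If $f\ge0$ and $f\not\equiv0$, then Hopf's lemma gives $u\ge c\sin(\lambda\phi)$ on a small arc about a reentrant corner. The maximum principle gives $u\ge c'r^\lambda\sin(\lambda\phi)$ inside the arc. Hence $c_1>0$ and $u\notin H^2(\Omega)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
The standard adaptive loop creates, on most of the domain and at every step, the symmetry that nodal averaging needs. Theorem~\ref{structure} holds for every bulk parameter and every rule for breaking ties. The restriction $\theta<\theta_*$ enters only in Section~\ref{sec:weighted}, where it lets the refinement of the exceptional region keep pace with the rest of the mesh.

One natural statement remains unproved: that the global effectivity index tends to one for a fixed, arbitrarily coarse initial mesh. Our argument discards a point permanently once its indicator has come too close to a threshold. To remove the factor $N_0^{-\rho}$ from \eqref{global} in favor of a power of $N_\ell$, one would want to show that periodic patterns form again in the discarded region. That appears to depend on the numerical values of the indicators on nonperiodic meshes, which we have not estimated.

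The exponent $\rho$ and the power $6$ in Theorem~\ref{main} come from the proof and are not claimed to be sharp. The analysis is two-dimensional in an essential way, since Lemma~\ref{closed} relies on the fact that the closure step restores the symmetry of planar bisection meshes. We do not know whether an analogue holds for tetrahedral bisection.

\end{document}
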